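\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Hard-core and fluid asymptotics of spatial mutual service systems in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a mutual service system, particles arrive in space as a Poisson rain, serve their neighbours at a rate that depends on distance, and leave when they have received an exponential amount of service. Baccelli, Mathieu and Norros introduced the model for peer-to-peer networks and showed that its equilibrium is governed by one dimensionless parameter $N$. They conjectured that, as $N\to0$, the equilibrium becomes a hard-core process with one particle per interaction ball on average, and they conjectured the limiting latency law. We settle this conjecture in every dimension. The hard-core limit exists and we identify it, but the conjectured density and latency law are both incorrect. In the plane the density is larger by at least $4.3$ per cent. We also determine the first correction to the fluid limit as $N\to\infty$, for a class of rate functions that includes the unbounded one describing TCP. For TCP, the ratio of the mean latency to its fluid value is $1+(\log 2N-c_*)/(4N)+O(N^{-3/2+\gamma})$ for every $\gamma>0$, with an explicit constant $c_*>0$.
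\end{abstract}

\section{Introduction}

Spatial birth-and-death processes with competition are rarely reversible, and their equilibria are seldom explicit. Their mean-field limits on bounded time intervals are well understood \cite{FM,FKKK}, and time-uniform bounds on the density are known for immigration with competition \cite{FK}. The value of the equilibrium density, however, is usually estimated by moment closures or by formal expansions \cite{OC}.

A basic model of this kind was proposed by Baccelli, Mathieu and Norros \cite{BMN11}; see also \cite{BMNV}. Peers arrive at random, download from all peers within a range $R$, and leave when their file is complete. Equivalently, particles immigrate at a constant rate and kill one another in pairs. The process is ergodic on a torus \cite[Proposition 1]{BMN11}, and a stationary regime on $\RR^d$ was constructed in \cite{BMN17} for a class of bounded rate functions. Let $N$ be the mean number of neighbours predicted by the fluid (mean-field) approximation, and let $M$ be the ratio of the true mean latency to the fluid one. Then $NM$ is the true mean number of particles in a ball of radius $R$.

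Both extremes of $N$ were discussed in \cite{BMN11}. Conjecture 1 of that paper states that, as $N\to0$, the equilibrium tends to a hard-core process, that $NM\to1$, and that the latency, in units of the mean time between arrivals in such a ball, has limiting distribution function
\begin{equation}\label{eq:conj}
1-\tfrac12e^{-t/2},\qquad t>0.
\end{equation}
The conjecture was supported by simulations and by a closure approximation $\widehat M$ of $M$. In the other direction, it was shown that $M\ge1$. Theorem 2 of \cite{BMN11} states that $M\to1$ and that the latency becomes exponential as $N\to\infty$. It is accompanied by a sketch of proof for bounded rate functions, and no rate of convergence is given.

In this paper we determine the behaviour at both extremes. Theorem \ref{thm:hard} shows that the equilibrium does converge to a hard-core process as $N\to0$. It also shows that $NM$ tends to a constant strictly larger than one, and that \eqref{eq:conj} is not the limiting latency law. Theorem \ref{thm:fluid} gives a complete proof of the fluid limit, with a rate, and identifies the first correction to it. The results hold on $\RR^d$ and on tori, for rate functions of finite range.

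Each proof isolates a part of the system that can be solved while the rest is frozen. For small $N$, this is the fast contest between a newcomer and its neighbours. For large $N$, the particles in a region form an immigration--death system whose death rate is set by their many neighbours, and so they are nearly Poisson. That observation is an established averaging device for reaction networks (see for example \cite{ACK}), and we use a pathwise form of it. Two examples show what the results look like.

\begin{example}\label{ex:line}
Consider the line, with a constant service rate within range. When $N$ is small, a newcomer finds $K\in\{0,1,2\}$ neighbours, which are out of range of one another. In each of the ensuing fights the newcomer loses with probability $1/2$. The mean change in the population is therefore $1$, $0$ and $-1/2$ in the three cases. In equilibrium this forces $P(K=2)=2P(K=0)$, so that
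\[
E[K]=1+P(K=0).
\]
Thus $NM\to1$ would require the interaction balls to tile the line exactly. Theorem \ref{thm:hard} excludes this and gives $\lim NM\ge40/39$.\hfill$\square$
\end{example}

\begin{example}\label{ex:tcp}
The main model of \cite{BMN11,BMNV} is planar, with a service rate proportional to $1/r$ at distance $r\le R$, as suggested by TCP. This rate is not square integrable, so a linear noise approximation predicts an infinite coefficient for $1/N$. Corollary \ref{cor:tcp} shows that
\[
\lim_{N\to0}NM>1.043,\qquad M=1+\frac{\log(2N)-c_*}{4N}+o(1/N)\quad\text{as }N\to\infty,
\]
with $c_*>0$. The approximation $\widehat M$ captures the logarithm and misses $c_*$.\hfill$\square$
\end{example}

\section{Background and notation}

The domain $D$ is $\RR^d$ or a flat torus of side $L\ge10$. We write $B(x,r)$ for a closed ball, $B=B(0,1)$, $|A|$ for the volume of $A$, and $v=|B|$. The letters $c,C$ denote positive constants that may change from line to line. Constants in estimates never depend on $L$.

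The \emph{rate function} $f\colon D\to[0,\infty)$ is measurable and even, vanishes outside $B$, and has integral one. Let $n>0$ and $N=vn$. The \emph{input} is a Poisson process $\Pi$ of points $p=(x_p,s_p,w_p)\in D\times\RR\times(0,\infty)$ with intensity $n\,dx\,ds\,e^{-w}dw$. The coordinates are the position, the arrival time and the service requirement of particle $p$.

A system with arrival intensity $\lambda$, mean file size $\bar w$, range $R$ and a rate function of integral $a$ reduces to this one. It suffices to measure length in units of $R$, data in units of $\bar w$, and time in units of the fluid latency $\sqrt{\bar w/(\lambda a)}$. Then $n=R^d\sqrt{\lambda\bar w/a}$.

\begin{definition}
A \emph{stationary regime} assigns to each $p\in\Pi$ a sojourn time $W_p\in(0,\infty)$. Particle $p$ is \emph{present} during $[s_p,s_p+W_p)$, and $\eta_t$ is the set of positions of the particles present at time $t$. We require the following.
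\begin{enumerate}
\item[(i)] Each $\eta_t$ is locally finite, and the law of $\{(p,W_p)\}$ is invariant under shifts in space and time.
\item[(ii)] Particle $p$ leaves when its accumulated service reaches $w_p$. Its service rate is
\[
H_t(p)=\frac1n\sum_{q\ne p\text{ present}}f(x_p-x_q).
\]
\item[(iii)] The dynamics is Markovian. Given $\F_t=\sigma(\eta_s,\,s\le t)$, the residual requirements are independent unit exponentials, and the input after $t$ is an independent Poisson process with the above intensity. Jumps occur one at a time, and $p$ leaves with intensity $H_t(p)$.
\end{enumerate}
\end{definition}

Our results apply to every stationary regime; uniqueness is not needed. We write $w$ and $W$ for the requirement and the sojourn time (latency) of a typical particle, and $M=E[W]$. By Little's law, $\eta_0$ has intensity $nM$. Departures and arrivals have the same intensity, so
\begin{equation}\label{eq:flux}
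E\sum_{p\text{ present at }0,\ x_p\in A}H_0(p)=n|A|.
\end{equation}

We use three standard facts about Poisson processes \cite{LP}. The Mecke formula computes the mean of a sum over distinct points by inserting those points and integrating against the intensity. An off-diagonal integral of order $j\ge1$ against the compensated process has mean zero and second moment at most $j!$ times the squared $L^2$ norm of its kernel. Poisson integrals obey Bernstein's inequality. We also need a simple moment bound of the type used in polynomial concentration \cite{KV}.

\begin{lemma}\label{lem:moments}
Let $Y=\sum_{p\ne q}F(p,q)$, where $F\ge0$ and the sum is over a Poisson process with intensity $\Lambda$. Let $E_*$ be the largest of $\iint F\,d\Lambda\,d\Lambda$, $\sup_p\int F(p,\cdot)\,d\Lambda$, $\sup_q\int F(\cdot,q)\,d\Lambda$ and $\sup F$. Then $E[Y^m]\le C_mE_*^m$ for every integer $m\ge1$.
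\end{lemma}

\begin{proof}
Expand $Y^m$ according to the coincidences among the $2m$ points and apply the Mecke formula. In each term, treat the factors from the last to the first, integrating each over those of its variables that occur in no earlier factor. Every factor contributes at most $E_*$.
\end{proof}

\section{The hard-core setting, assumptions and main result}

In this section $n\to0$. Arrivals are then rare, while two particles within range kill each other quickly.

\subsection{Assumptions and the limiting dynamics}

\begin{assumption}\label{ass:hard}
There is $f_0>0$ such that $f\ge f_0$ on $B$.
\end{assumption}

This holds for the TCP rate and for the constant (UDP) rate, which are the two cases treated in \cite{BMN11}.

Let $\HC$ be the set of configurations in which all distances exceed one. For $\zeta\in\HC$, put $K(x)=\zeta(B(x,1))$. This is at most a packing constant $K_*$. We define a \emph{duel at $x$} as follows. Add a particle at $x$, and let it and each neighbour $y\in\zeta\cap B(x,1)$ delete each other at rate $f(x-y)$ in each direction. Stop when $x$ has been deleted or has no neighbours left, and call the result $\zeta^x\in\HC$. At each step, $x$ is deleted with probability exactly $1/2$. Hence
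\begin{equation}\label{eq:duel}
P(x\in\zeta^x)=2^{-K(x)},\qquad E[\text{number of neighbours deleted}]=1-2^{-K(x)}.
\end{equation}
The limiting dynamics performs duels at unit rate per unit volume. Its generator is
\[
\A\Phi(\zeta)=\int_D\big(E[\Phi(\zeta^x)]-\Phi(\zeta)\big)\,dx .
\]
Finally, let $\theta_d=P(|Y-Y'|>1)$, where $Y$ and $Y'$ are independent and uniform on $B$. Then $\theta_d>0$, with $\theta_1=1/4$ and $\theta_2=3\sqrt3/(4\pi)$.

\begin{theorem}\label{thm:hard}
Let Assumption \ref{ass:hard} hold. The dynamics $\A$ has a unique translation invariant stationary law $\pi$ on $\HC$, and the following hold as $n\to0$.
\begin{enumerate}
\item[(a)] On every bounded set, the law of $\eta_0$ converges to $\pi$ in total variation.
\item[(b)] $NM\to m_*:=E_\pi[K(0)]$, where
\[
E_\pi\big[2^{-K(0)}\big]=\frac12\qquad\text{and}\qquad m_*\ge\frac{10}{10-\theta_d}>1 .
\]
\item[(c)] Every weak limit of $NW$ has mean $m_*$. In particular, \eqref{eq:conj} is not such a limit.
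\end{enumerate}
\end{theorem}

\begin{remark}
The constant $m_*$ may depend on $D$ and $f$, and we do not have a closed form for it. The lower bound depends only on the dimension. Step 1 below counts discrepancies of two signs, as is done for fixed $n$ in \cite{BMN17}.
\end{remark}

\begin{proof}
\emph{Step 1: ergodicity of the limiting dynamics.} Construct the dynamics from a unit Poisson process of arrivals, each carrying the randomness of its duel. A duel at $x$ reads and alters only $B(x,1)$. Influence therefore travels along time-ordered chains of arrivals with steps of length at most $2$. The expected number of chains of $j$ arrivals before time $t$ that end in a given unit ball is at most $(Ct)^j/j!$. As usual (see \cite{Pen}), this defines a semigroup $P_t$. It also shows that the probability of an influence over distance $r$ by time $t$ decays faster than any exponential in $r$.

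Run two copies $\zeta,\zeta'$ with the same arrivals, from independent translation invariant initial states. Call the points of $\zeta\triangle\zeta'$ \emph{discrepancies}. We couple a duel at $x$ as follows. Let $\sigma$, $a$ and $a'$ be the sums of $f(x-y)$ over $y$ in $\zeta\cap\zeta'$, $\zeta\setminus\zeta'$ and $\zeta'\setminus\zeta$, respectively.

While $x$ is in both copies, it deletes each neighbour simultaneously from all the copies containing that neighbour. It is itself deleted from both copies at rate $\sigma+a\wedge a'$, and from exactly one at rate $|a-a'|$. The number of discrepancies then has drift $|a-a'|-a-a'=-2(a\wedge a')$.

While $x$ is in only one copy, it is a discrepancy. It disappears at the same total rate at which it deletes neighbours, and each deletion creates at most one discrepancy. The drift is then at most zero.

Put $S(x)=\sigma+a+a'$, with the values at the start of the duel. The first event occurs at rate at most $2S(x)$. Consequently the expected change in the number of discrepancies over the whole duel is at most $-(a\wedge a')/S(x)$, read as zero if $S(x)=0$. Since $f$ is integrable and both copies lie in $\HC$,
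\begin{equation}\label{eq:S}
\int_{B(y,1)}S(x)\,dx\le C\qquad\text{for every }y.
\end{equation}

An \emph{opposite pair} consists of $y\in\zeta\setminus\zeta'$ and $y'\in\zeta'\setminus\zeta$ with $|y-y'|\le3/2$. Let $u(t)$ be the intensity of discrepancies and $z(t)$ that of opposite pairs, so that $z\le Cu$. For an opposite pair, the lens $B(y,1)\cap B(y',1)$ has volume at least $c$. On the lens $a\wedge a'\ge f_0$, and by \eqref{eq:S} we have $S\le C$ on half of it. Each $x$ lies in at most $K_*^2$ lenses. Translation invariance now gives
\[
u'\le-cz .
\]

Next suppose that a discrepancy $y$, say in $\zeta\setminus\zeta'$, belongs to no opposite pair. For $x\in B(y,1/2)$ we have $a\ge f_0$ and $a'=0$. With probability at least $f_0/(2S(x))$, the first event deletes $x$ from $\zeta$ only. After that, $x$ survives in $\zeta'$ with probability at least $2^{-K_*}$, and then $(y,x)$ is a new opposite pair. By \eqref{eq:S}, this happens at rate at least $c$. An existing opposite pair is destroyed at rate at most $2v$. Therefore
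\[
z'\ge c(u-2z)-2vz .
\]
For a small constant $\kappa>0$ we obtain $u/2\le u-\kappa z\le u$ and $(u-\kappa z)'\le-c\kappa u$. Hence $u(t)\le Ce^{-ct}$.

Apply this to the empty configuration and to the state reached from it at time $s$. It follows that the law at time $t$ converges, in total variation on bounded sets, to a translation invariant stationary law $\pi$. Moreover, for every translation invariant initial state $\zeta$ and every $\Phi$ with $|\Phi|\le1$ that depends only on a bounded set $A$,
\begin{equation}\label{eq:ergodic}
\big|E[P_t\Phi(\zeta)]-\pi(\Phi)\big|\le C|A|e^{-ct}.
\end{equation}
In particular $\pi$ is unique.

\emph{Step 2: approximate invariance.} Let $\eta^\circ\in\HC$ be obtained from $\eta_0$ by removing every particle that has a neighbour within distance one. Such a particle has $H_0(p)\ge f_0/n$. By \eqref{eq:flux}, the removed particles have intensity at most $n^2/f_0$.

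Let $|\Phi|\le1$ depend only on $B(0,r)$, and observe the system during $[0,1]$. Outside an event of probability $O(n^2)$, no particle of $B(0,r+3)$ is removed and at most one particle arrives in that ball. The configuration in $B(0,r)$ can then change only through an arrival in $B(0,r+1)$. This arrival and its neighbours interact with no other particle, so they perform a duel with all rates divided by $n$. The duel has mean duration $O(n)$, so the probability that one starts and is unfinished at time $1$ is $O(n^2)$. Thus
\[
0=E[\Phi(\eta_1)]-E[\Phi(\eta_0)]=nE[\A\Phi(\eta^\circ)]+O(n^2),
\]
that is,
\begin{equation}\label{eq:approx}
\big|E[\A\Phi(\eta^\circ)]\big|\le C_rn .
\end{equation}

\emph{Step 3: proof of (a).} Fix a local $\Phi$ with $|\Phi|\le1$. Let $\A^r$ and $P^r_t$ describe the dynamics that accepts arrivals only in $B(0,r)$. For large $r$, the function $P_s^r\Phi$ depends only on $B(0,r+1)$, and
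\[
P_t^r\Phi-\Phi=\int_0^t\A P_s^r\Phi\,ds-\int_0^t(\A-\A^r)P_s^r\Phi\,ds .
\]
By \eqref{eq:approx}, the first integral, evaluated at $\eta^\circ$, has mean at most $C_rtn$ in absolute value. The second involves only arrivals with $r<|x|\le r+2$. By the bound on influence, it tends to zero uniformly as $r\to\infty$, and so does $P^r_t\Phi-P_t\Phi$. Let $n\to0$, then $r\to\infty$, then $t\to\infty$, and use \eqref{eq:ergodic}. This gives $E[\Phi(\eta^\circ)]\to\pi(\Phi)$, uniformly over all such $\Phi$ depending on a given bounded set. Since the removed particles have intensity $O(n^2)$, part (a) follows, and also $NM=E[\eta_0(B)]\to m_*$.

\emph{Step 4: proof of (b).} By \eqref{eq:approx} and Step 3, $\pi(\A\Phi)=0$ for all bounded local $\Phi$. In this step expectations are taken under $\pi$, and $K=K(0)$. Take $\Phi(\zeta)=\zeta(B)$. By \eqref{eq:duel} and translation invariance, $E[2^{-K}]=E[1-2^{-K}]$, so $E[2^{-K}]=1/2$.

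Now take $\Phi=\one\{K=0\}$. The event $\{K=0\}$ is left at rate at most $v$. Suppose that $B$ contains a single particle $y$, and that a particle arrives at $x\in B(y,1)\setminus B$ with $K(x)=1$. Then $B$ is emptied with probability $1/2$. Hence
\begin{align*}
vP(K=0)&\ge\frac12E\sum_{y\in\zeta\cap B}\int_{B(y,1)\setminus B}\big(1-\one\{K(0)\ge2\}-\one\{K(x)\ge2\}\big)\,dx\\
&\ge\frac v2\Big(\theta_dm_*-2E\big[K\one\{K\ge2\}\big]\Big).
\end{align*}
For the first term we used that $\zeta$ has intensity $m_*/v$ and that $\int_B|B(y,1)\setminus B|\,dy=v^2\theta_d$. For the other two we enlarged the domain of integration to $B(y,1)$, and for the last one we exchanged the roles of $x$ and the origin by translation invariance.

For every integer $j\ge0$,
\[
\one\{j=0\}+j\one\{j\ge2\}\le5(j-1)+6(2^{1-j}-1).
\]
Indeed, equality holds for $j=0,1,2$, and $j\le5j-11$ for $j\ge3$. Set $j=K$ and take expectations. The last term has mean zero, so $\theta_dm_*/2\le5(m_*-1)$. This is the stated bound.

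\emph{Step 5: proof of (c).} Fix $b>0$. The mean number of particles in $B$ at time $0$ whose age exceeds $b/N$ is $E[(NW-b)_+]$. We argue as in Step 2. A particle is certainly deleted when a newcomer within range wins its duel, which has probability at least $2^{-K_*}$. So the mean number of these old particles that leave during $[0,1]$ is at least $N2^{-K_*}E[(NW-b)_+]-O(n^2)$. On the other hand, the mean number of departures from $B$ during $[0,1]$ with a sojourn exceeding $b/N$ is $NP(NW>b)$. By Markov's inequality,
\[
\limsup_{n\to0}E[(NW-b)_+]\le2^{K_*}m_*/b .
\]
Thus $NW$ is uniformly integrable along any sequence $n\to0$, and its weak limits have mean $m_*$. The law \eqref{eq:conj} has mean one.
\end{proof}

\section{Fluid setting}

We now let $n\to\infty$, under a different condition on $f$.

\begin{assumption}\label{ass:fluid}
There are $f_0,r_0>0$ such that $f\ge f_0$ on $B(0,2r_0)$. Moreover, $|\{f>s\}|\le Cs^{-2}$ for all $s>0$.
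\end{assumption}

No monotonicity, continuity or positive definiteness is required. The Fourier transform of $f$ on $\RR^d$ is real and satisfies $\hat f>-1$. By Wiener's lemma, there is an even integrable function $k$ with $\hat k=\hat f/(1+\hat f)$. On a torus we take its periodization. In both cases
\begin{equation}\label{eq:k}
k+f*k=f,\qquad\int k=\frac12,\qquad\|k\|_1\le C .
\end{equation}

Let $\xi_0=\{x_p:s_p\le0<s_p+w_p\}$. This is the configuration we would see if every particle were served at unit rate, and it is Poisson with intensity $n$. Let $Q$ be a unit cube. Define measures $\alpha_2$ and $\alpha_3$ by
\[
\int\varphi\,d\alpha_2=\frac1{n^2}E\sum_{y,x}\one_Q(y)\varphi(x-y),\qquad
\int\varphi\,d\alpha_3=\frac1{n^3}E\sum_{y,x,z}\one_Q(y)\varphi(x-y,z-y),
\]
where the sums run over distinct points of $\eta_0$. Both are absolutely continuous, because the positions come from $\Pi$, and $\alpha_2$ is symmetric.

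\begin{theorem}\label{thm:fluid}
Let Assumption \ref{ass:fluid} hold and let $\gamma>0$. The following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] $E|W-w|=O(n^{-1/2+\gamma})$, and $\eta_0\triangle\xi_0$ has intensity $O(n^{1/2+\gamma})$.
\item[(b)] The mean latency satisfies
\[
M=1+\frac12\int_D\frac{k(x)f(x)}{n+f(x)}\,dx+O(n^{-3/2+\gamma}).
\]
\item[(c)] For every bounded even $\varphi$ with bounded support,
\[
\int\varphi\,d\alpha_2=M^2\int\varphi-\frac1n\int\varphi k+O(n^{-3/2+\gamma}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $f$ is bounded and $D=\RR^d$, then (b) reads
\[
M=1+\frac1{2n(2\pi)^d}\int\frac{\hat f^2}{1+\hat f}+O(n^{-3/2+\gamma}).
\]
Part (c) says that the pair correlation is $1-k/n$ to first order, which quantifies the repulsion found in \cite{BMN11,BMN17}.
\end{remark}

The proof occupies the rest of the section. We say that an event is \emph{overwhelming} if its complement has probability $O(n^{-m})$ for every $m$. Following \cite{EKY}, we write $X\prec Y$ if $\{|X|\le n^\gamma Y\}$ is overwhelming for every $\gamma>0$. This applies to deterministic quantities as well. By stationarity, an overwhelming event may be required at polynomially many places and times at once, and we do so without comment.

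Fix a small $\gamma>0$ and set
\[
T=\log^2n,\quad\eps=n^{-1/2+\gamma},\quad\mu_t=\eta_t/n,\quad f_1=f\wedge\sqrt n,\quad g=f-f_1,\quad h=1\wedge(g/n).
\]
Assumption \ref{ass:fluid} gives
\begin{equation}\label{eq:norms}
\|g\|_1\le Cn^{-1/2},\quad\|h\|_1\le Cn^{-3/2},\quad\|f\wedge n^2\|_2\prec1,\quad\|h\|_2\prec n^{-1}.
\end{equation}
Let $H^1_t(p)$ be the service rate computed with $f_1$ in place of $f$. The remaining service will be controlled by
\[
G_p=\sum_{q\ne p,\ |s_q-s_p|\le T}h(x_p-x_q).
\]
This is a sum of terms bounded by one, with mean at most $CTn^{-1/2}$, so $G_p\prec1$. It does not depend on the requirements.

\subsection{Control of the service rates}

Call $\psi$ \emph{admissible} if it is supported in a ball of radius $3$, $0\le\psi\le C\sqrt n$, and $\|\psi\|_2\prec1$.

\begin{lemma}\label{lem:input}
Let $\psi$ be admissible. Then
\begin{equation}\label{eq:inputa}
\frac1n\sum_{|s_q|\le2T}\psi(x_q)G_q\prec n^{-1/2}.
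\end{equation}
Moreover, for $j\in\{0,1\}$, simultaneously for all $t\in[0,1]$ and all $\rho$ in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{eq:inputb}
\frac1n\sum_q\psi(x_q)\one\{0\le t-s_q\le T,\ w_q>\rho(t-s_q)+jTG_q\}-\frac1\rho\int\psi\prec n^{-1/2}.
\end{equation}
If $(\psi_x)$ is a measurable family of uniformly admissible functions, these bounds hold simultaneously for $\psi=\psi_{x_p}$, for all $p$ in a space-time window of polynomial size.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:moments} to the kernel $\psi(x_q)h(x_q-x_{q'})/n$, restricted to the stated times. By \eqref{eq:norms}, its integral is $\prec n^{-1/2}$, its two partial integrals are at most $CT/n$, and its supremum is at most $Cn^{-1/2}$. This proves \eqref{eq:inputa}.

For fixed $t,\rho$ and $j=0$, the bound \eqref{eq:inputb} is Bernstein's inequality: the terms are at most $Cn^{-1/2}$ and the variance is $\prec n^{-1}$. Now condition on all positions and arrival times. The difference between the sums for $j=0$ and $j=1$ is a sum of independent nonnegative terms, each at most $Cn^{-1/2}$. Its conditional mean is at most $T$ times the left side of \eqref{eq:inputa}, so it is $\prec n^{-1/2}$. The indicators are monotone in $\rho$ and in each occurrence of $t$. Bracketing on a grid of mesh $1/n$ therefore gives the simultaneous bound.

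Inserting a point $p$ adds at most $Cn^{-1/2}G_p$ to the sum in \eqref{eq:inputa}, so the proof also works for $\Pi\cup\{p\}$. By the Mecke formula, the expected number of $p$ for which a bound fails is $O(n^{-m})$ for every $m$.
\end{proof}

\begin{proposition}\label{prop:rates}
The following event is overwhelming. Every particle $p$ that is present in $B(0,T)$ at some time in $[-T,T]$ has $w_p\le T$ and $W_p\le T$, and satisfies $|H^1_t(p)-1|\le\eps$ throughout its sojourn. Moreover,
\begin{equation}\label{eq:Ww}
|W_p-w_p|\le T(\eps+G_p).
\end{equation}
\end{proposition}

\begin{proof}
We work in the window $B(0,n)\times[-n,n]$, on the intersection of the overwhelming events described below. After Step 1, only particles in $B(0,T^4+10)\times[-2T^4,2T^4]$ are involved.

\emph{Step 1: crude bounds.} Let $V$ be a ball of radius $r_0$. While $V$ contains more than $n+1$ particles, each of them is served at rate at least $f_0$. Considering the last time before $t$ at which this was not the case, we find
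\begin{equation}\label{eq:upper}
\eta_t(V)\le n+2+\#\{q:x_q\in V,\ s_q\le t,\ w_q>f_0(t-s_q)\}.
\end{equation}
The last term is Poisson with mean $n|V|/f_0$. Adding the arrivals during $[0,1]$, we see that $\sup_{t\in[0,1]}\mu_t(V)$ has all moments bounded, and that it is at most $C$ on an overwhelming event.

It follows that $\int_Vf*\mu_0\le C$. Hence, for a constant $C_1$, the $\F_0$-measurable set $V'=\{x\in V:f*\mu_0(x)\le C_1\}$ has volume at least $|V|/2$. On an overwhelming event, at least $2cn$ particles arrive in $V'$ during $(0,1]$ with a requirement above $2C_1+8$.

Consider the service rate of such a particle $p$ during $(0,2]$. The particles present at time $0$ contribute at most $C_1$. The later arrivals contribute at most $3$ through $f_1$, by Bernstein's inequality. They contribute at most $1$ through $g$ unless $G_p\ge1$, and by \eqref{eq:inputa} the number of these exceptions is $\prec\sqrt n$. So at least $cn$ particles stay in $V$ throughout $[1,2]$. Covering the window, we obtain a constant $c_0\in(0,1)$ such that $H_t^1(p)\ge c_0$ for all particles present.

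It is overwhelming that all requirements arriving in the window, and all residual requirements at time $-n$, are at most $c_0T$. Hence all the particles concerned have $w_p\le T$ and $W_p\le T$. One particle $q$ then delivers at most $\min\{w_p,Tg(x_p-x_q)/n\}\le Th(x_p-x_q)$ to $p$ through $g$, and delivers nothing unless $|s_q-s_p|\le T$. Therefore
\begin{equation}\label{eq:gservice}
\text{the total service received by $p$ through $g$ is at most }TG_p .
\end{equation}

\emph{Step 2: comparison with immigration--death systems.} Suppose that $\rho_-\le H^1\le\rho_+$ for all particles in the support of $\psi$ during $[t-T,t]$. A particle $q$ present at time $t$ has $w_q>\rho_-(t-s_q)$. By \eqref{eq:gservice}, a particle that arrived in $[t-T,t]$ and has already left has $w_q\le\rho_+(t-s_q)+TG_q$. Thus \eqref{eq:inputb} gives
\begin{equation}\label{eq:sandwich}
\frac1{\rho_+}\int\psi-\eps\le\mu_t(\psi)\le\frac1{\rho_-}\int\psi+\eps .
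\end{equation}
The upper bound uses only $\rho_-$. With $\rho_-=c_0$ and $\psi=f_1(x_p-\cdot)$, it yields $H^1\le C_0:=1/c_0+1$.

Partition $D$ into cubes $Q_i$ of a small side $\ell$, to be fixed later independently of $n$. Put
\[
U_i(t)=\ell^{-d}\mu_t(Q_i),\qquad f_{ij}=\ell^{-d}\int_{Q_i}\int_{Q_j}f(x-y)\,dy\,dx,\qquad\omega=\sup_{\|u\|_\infty\le2\ell}\|f(\cdot+u)-f\|_1 .
\]
Then $\sum_jf_{ij}=1$, and $\omega\to0$ as $\ell\to0$. By \eqref{eq:sandwich}, $1/(2C_0)\le U_i\le2/c_0$. In the rest of the proof, constants do not depend on $\ell$, and $n$ is large depending on $\ell$.

For integers $1\le b\le4T$, let $\Omega_b=B(0,bT^2)\times[-bT^2,bT^2]$. Let $\delta_b\le C_0$ be the supremum of $|H_t^1(p)-1|$ over the particles present with $(x_p,t)\in\Omega_b$. For $x\in Q_i$, the function
\[
\psi_x=f_1(x-\cdot)-\ell^{-d}\sum_jf_{ij}\one_{Q_j}
\]
has integral $-\|g\|_1$ and $L^1$ norm at most $4^d\omega+\|g\|_1$. Its positive and negative parts are admissible. Apply \eqref{eq:sandwich} to these parts, with $\rho_-=c_0\vee(1-\delta_b)$ and $\rho_+=C_0\wedge(1+\delta_b)$. The contribution of $p$ itself is at most $n^{-1/2}$, so
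\begin{equation}\label{eq:cells}
\Big|H^1_t(p)-\sum_jf_{ij}U_j(t)\Big|\le C(\omega\delta_b+\eps)\qquad\text{if }x_p\in Q_i\text{ and }(x_p,t)\in\Omega_{b-1}.
\end{equation}

\emph{Step 3: the equation for the cells.} Count events in $Q_i$ from time $-T^4$ onwards. Let $n\ell^dZ_i(t)$ be the compensated number of arrivals, minus the compensated number of departures, minus the service delivered through $g$. Up to time $T^4$ there are $\prec n$ arrivals and departures. Each compensated count is a time-changed compensated Poisson process, so its supremum is $\prec\sqrt n$. By \eqref{eq:gservice} and \eqref{eq:inputa}, the third term is also $\prec\sqrt n$. We may thus assume that $|Z_i|\le\eps$.

The function $\widetilde U_i=U_i-Z_i$ is absolutely continuous, with derivative $1-(n\ell^d)^{-1}\sum_{x_p\in Q_i}H_t^1(p)$. By \eqref{eq:cells}, inside $\Omega_{b-1}$,
\[
\widetilde U_i'=1-\widetilde U_i\sum_jf_{ij}\widetilde U_j+O(\omega\delta_b+\eps).
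\]
Set $y_i=\log\widetilde U_i$ for cubes contained in $B(0,(b-1)T^2)$, and $y_i=0$ for the others. Then $|y_i|\le C$, and for $|t|\le(b-1)T^2$ and all $i$,
\begin{equation}\label{eq:linear}
y_i'=-\sum_ja_{ij}(t)(y_i+y_j)+e_i,\qquad a_{ij}=f_{ij}\,e^{-y_i}\,\frac{e^{y_i+y_j}-1}{y_i+y_j}.
\end{equation}
Here $\kappa f_{ij}\le a_{ij}\le f_{ij}/\kappa$ for a constant $\kappa>0$. The forcing satisfies $|e_i|\le C$ everywhere. It satisfies $|e_i|\le C(\omega\delta_b+\eps)$ for cubes of that ball at distance more than $3$ from its complement.

\emph{Step 4: contraction.} Consider a Markov chain, run backwards in time, that jumps from $i$ to $j$ at rate $a_{ij}(t)$, with $j=i$ allowed. Give it a sign that flips at every jump. The propagator of the linear equation \eqref{eq:linear} has as its $(i,j)$ entry the expected sign on the event that the chain goes from $i$ to $j$.

Let $I$ be the set of cubes contained in the ball of radius $r_0$ around the centre of $Q_i$. For small $\ell$ we have $\ell^d\,\#I\ge c$, and $f_{jj'}\ge f_0\ell^d$ for $j,j'\in I$. The total jump rate is at most $1/\kappa$. So in unit time the chain reaches any given $j\in I$ in exactly one jump with probability at least $c\ell^d$. It also does so in exactly two jumps with probability at least $c\ell^d$. These contributions have opposite signs. Hence the propagator over unit time has norm at most $1-c$ on bounded sequences.

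Apply the variation of constants formula over an interval of length $T$. Each jump has length at most $2$, and it is overwhelming that the chain makes fewer than $T^2/3$ jumps. Therefore $|y_i|\le C(\omega\delta_b+\eps)$ inside $\Omega_{b-2}$. Using \eqref{eq:cells} once more, we get
\[
\delta_{b-3}\le C(\omega\delta_b+\eps).
\]
Fix $\ell$ so that $C\omega\le1/2$, and iterate $\lceil T\rceil$ times. This gives $\delta_1\le C\eps$. Since $\gamma$ is arbitrary, the constant can be dropped. Finally, \eqref{eq:Ww} follows from this bound and \eqref{eq:gservice}.
\end{proof}

\subsection{The first correction}

Let $0\le\varphi\le n^4$ be supported in a unit ball with any centre, and let $0\le f'\le f$. For every $m$,
\begin{equation}\label{eq:dom}
\begin{gathered}
\int\varphi\,d\alpha_2\le CT^2\|\varphi\|_1+O(n^{-m}),\qquad\int f'\,d\alpha_2\le CT^2\|f'\|_1+O(n^{-m}),\\
\int\varphi(x)f'(z)\,d\alpha_3\le CT^3\|\varphi\|_1\|f'\|_1+O(n^{-m}).
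\end{gathered}
\end{equation}
To see this, average the defining sums over $t\in[0,1]$. On the event of Proposition \ref{prop:rates}, taken around the origin and around the support of $\varphi$, they are bounded by sums over the arrivals in $[-T,1]$. The Mecke formula then gives the main terms. Off that event, use H\"older's inequality. The local counts have polynomially bounded moments by \eqref{eq:upper}. The total service delivered in $Q$ during $[0,1]$ is the compensator of the number of departures, so it has second moment $O(n^2)$.

By \eqref{eq:flux}, $\int f\,d\alpha_2=1$. Define
\begin{equation}\label{eq:Rem}
\Rem(\varphi)=\int\varphi(x)f(z)\,d\alpha_3-\int(\varphi+f*\varphi)\,d\alpha_2+(3M-2)\int\varphi .
\end{equation}
Put $\nu=\mu_0-dx$. Expanding the product shows that
\begin{equation}\label{eq:triple}
\Rem(\varphi)=E\iiint_{\ne}\one_Q(y)\varphi(x-y)f(z-y)\,\nu(dy)\nu(dx)\nu(dz),
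\end{equation}
where the diagonals are omitted. The next lemma closes the hierarchy of moment equations.

\begin{lemma}\label{lem:third}
Suppose that $\varphi$ is supported in a unit ball, $|\varphi|\le n^2$ and $\|\varphi\|_2\prec1$. Then $\Rem(\varphi)\prec n^{-3/2}$, uniformly in the centre of the ball.
\end{lemma}

\begin{proof}
Since $\|f-f\wedge n^2\|_1\le Cn^{-2}$, the bounds \eqref{eq:dom} allow us to replace $f$ by $f\wedge n^2$ in \eqref{eq:triple}, with an error $\prec n^{-2}$. Call the resulting kernel $F$. Then $|F|\le n^4$ and $\|F\|_2\prec1$. Each of its variables is confined to a set $D_0$ that is the union of two balls of fixed radius.

Write $\nu=\nu^0+\nu^1$, with $\nu^0=\xi_0/n-dx$ and $\nu^1=(\eta_0-\xi_0)/n$, and expand. The term containing only $\nu^0$ has mean zero. A term with $j\ge1$ factors $\nu^1$ has the form
\[
n^{-j}\sum\pm J(x_{p_1},\dots,x_{p_j}).
\]
The sum is over distinct particles of $\eta_0\triangle\xi_0$. The quantity $J$ is the off-diagonal integral of $F$ against $\nu^0$ in the other $3-j$ variables, with the atoms of $p_1,\dots,p_j$ omitted.

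The age of a particle of $\eta_0\triangle\xi_0$ lies between $W_p$ and $w_p$. By Proposition \ref{prop:rates}, on an overwhelming event all such particles in $D_0$ satisfy
\begin{equation}\label{eq:uncertain}
-T\le s_p\le0,\qquad|w_p+s_p|\le T(\eps+G_p).
\end{equation}
The complement contributes $O(n^{-m})$, by the moment bounds. We may therefore sum $|J|$ over all particles satisfying \eqref{eq:uncertain}, which gives a functional of $\Pi$ alone.

Apply the Mecke formula and integrate over the requirements and arrival times of the inserted points. The mean of the term is at most
\begin{equation}\label{eq:mecke}
CT^{2j}\int_{D_0^j}E\Big[|J|\prod_{i=1}^j\Gamma_i\Big]dx_1\cdots dx_j,\qquad\Gamma_i=1\wedge\Big(\eps+\bar G(x_i)+\sum_{l\ne i}h(x_i-x_l)\Big),
\end{equation}
where $\bar G(x)=\sum_{|s_q|\le2T}h(x-x_q)$. The isometry for Poisson integrals gives
\begin{equation}\label{eq:isometry}
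\int E[J^2]\,dx_1\cdots dx_j\le2n^{-(3-j)}\|F\|_2^2 .
\end{equation}

Next let $X=\int_{D_0}(\eps+\bar G(x))^2dx$. We have $X\le C\eps^2+2\sum_{q,q'}(h*h)(x_q-x_{q'})$, where $q,q'$ range over the arrivals in $[-2T,2T]$ within distance one of $D_0$. The diagonal part is a Poisson count of mean at most $CTn$, multiplied by $\|h\|_2^2$. For the off-diagonal part, Lemma \ref{lem:moments} applies with $E_*\prec n^{-1}$, by \eqref{eq:norms}. Hence $E[X^m]\prec\eps^{2m}$ for every $m$.

Use $\Gamma_i^2\le3(\eps+\bar G(x_i))^2+3\sum_{l\ne i}h(x_i-x_l)^2$ and expand the product. Each term defines a graph on $\{1,\dots,j\}$, with an edge for each factor $h^2$. A component with $m$ vertices is of one of two kinds.
\begin{itemize}
\item It is a tree carrying exactly one factor $(\eps+\bar G)^2$. Its integral is then at most $X\|h\|_2^{2(m-1)}$.
\item It contains a cycle, possibly a double edge, so $m\ge2$. Dropping one edge by $h\le1$, we bound its integral by $C\|h\|_2^{2(m-1)}\prec n^{-m}$.
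\end{itemize}
Consequently $\int_{D_0^j}E\prod_i\Gamma_i^2\prec\eps^{2j}$. By \eqref{eq:isometry} and the Cauchy--Schwarz inequality, \eqref{eq:mecke} is $\prec n^{-(3-j)/2}\eps^j$. As $\gamma$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluid}]
By \eqref{eq:uncertain} and the Mecke formula, $\eta_0\triangle\xi_0$ has intensity at most $CnT^2(\eps+Tn^{-1/2})$. By Little's law, this intensity equals $nE|W-w|$. This proves (a), and shows that $M-1\prec n^{-1/2}$.

Let $\chi\ge0$ be bounded and even, with bounded support. The statistic $\sum_{y\ne x}\one_Q(y)\chi(x-y)$, summed over $\eta_t$, is stationary and integrable. Arrivals increase it at mean rate $2n^2M\int\chi$. Each pair is destroyed at the sum of the service rates of its members, and by translation invariance the two members contribute equally. Equating the mean increase and decrease gives the balance equation for pairs (compare \cite{BMN17}):
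\begin{equation}\label{eq:balance}
M\int\chi=\frac1n\int\chi f\,d\alpha_2+\int\chi(x)f(z)\,d\alpha_3 .
\end{equation}
By monotone convergence and linearity, it holds for every even integrable $\chi$.

Let $\varphi$ be even and supported in a fixed ball, with $|\varphi|\le n^2$ and $\|\varphi\|_2\prec1$. Take
\[
\chi=\varphi-k*\varphi .
\]
By \eqref{eq:k}, we have $\chi+f*\chi=\varphi$, $\int\chi=\frac12\int\varphi$, $|\chi|\le Cn^2$ and $\|\chi\|_2\prec1$. Substituting \eqref{eq:Rem} into \eqref{eq:balance} yields the exact identity
\begin{equation}\label{eq:exact}
\int\varphi\,d\alpha_2=(2M-1)\int\varphi-\frac1n\int\chi f\,d\alpha_2-\Rem(\chi).
\end{equation}
The function $\chi$ is a mixture of translates of $\varphi$, with total weight at most $1+\|k\|_1$. Splitting $\varphi$ into finitely many pieces and using Lemma \ref{lem:third}, we get $\Rem(\chi)\prec n^{-3/2}$.

To evaluate the middle term, put $\chi'=\chi\,nf/(n+f)$. This function is supported in $B$ and bounded by $Cn^3$, and $\|\chi'\|_1\le\|\chi\|_2\|f\wedge n\|_2\prec1$. Since $\chi'(1+f/n)=\chi f$, equation \eqref{eq:balance} for $\chi'$ becomes
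\[
\int\chi f\,d\alpha_2=M\int\chi'-\int\chi'(x)g(z)\,d\alpha_3-\Big(\int\chi'(x)f_1(z)\,d\alpha_3-\int\chi'\,d\alpha_2\Big).
\]
The term containing $g$ is $\prec n^{-1/2}$ by \eqref{eq:dom} and \eqref{eq:norms}. The bracket equals
\[
\frac1{n^2}E\sum_{p\ne q\text{ present}}\one_Q(x_p)\chi'(x_q-x_p)\Big(H_0^1(p)-1-\frac{f_1(x_q-x_p)}n\Big),
\]
which is $\prec n^{-1/2}$ by Proposition \ref{prop:rates} and \eqref{eq:dom}. Since also $M-1\prec n^{-1/2}$, identity \eqref{eq:exact} gives
\begin{equation}\label{eq:final}
\int\varphi\,d\alpha_2-(2M-1)\int\varphi+\int\frac{\chi f}{n+f}\prec n^{-3/2}.
\end{equation}

Choose $\varphi=f\wedge n^2$. Both $\int\varphi\,d\alpha_2-1$ and $\int\varphi-1$ are $\prec n^{-2}$, by \eqref{eq:dom}. By \eqref{eq:k}, $\|\chi-k\|_1\le Cn^{-2}$. Thus \eqref{eq:final} proves (b). Since $\|\chi'\|_1\prec1$, it also shows that $M-1\prec n^{-1}$.

Finally, let $\varphi$ be fixed and bounded. Then $\chi$ is bounded, $\int\chi f=\int\varphi k$, and $\int f^2/(n+f)\prec n^{-1}$. Moreover, $M^2-(2M-1)\prec n^{-2}$. Inserting these facts in \eqref{eq:final} proves (c).
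\end{proof}

\section{The TCP file-sharing network}

We return to Example \ref{ex:tcp}. In our units, $d=2$, $N=\pi n$, and $f(x)=1/(2\pi|x|)$ for $0<|x|\le1$; the value at the origin is immaterial. Assumptions \ref{ass:hard} and \ref{ass:fluid} both hold. At a frequency of modulus $r$,
\[
\hat f(r)=\frac1r\int_0^rJ_0(t)\,dt ,
\]
where $J_0$ is the Bessel function. The integral is positive and bounded, because the successive arches of $J_0$ have decreasing areas. Define $c_*=2\pi\int(f*k)f$. By Fourier inversion, in the plane
\[
c_*=\int_0^\infty\frac{\hat f(r)^3}{1+\hat f(r)}\,r\,dr\in(0,\infty).
\]
On a torus, $c_*$ is the corresponding sum over the dual lattice. It is again positive, and it tends to the planar value as $L\to\infty$.

The approximation proposed in \cite[equation (21)]{BMN11} and \cite[equation (13)]{BMNV} is the solution $\widehat M\ge1$ of
\begin{equation}\label{eq:closure}
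\widehat M^2\Big(1-\frac{\widehat M}{2N}\log\Big(1+\frac{2N}{\widehat M}\Big)\Big)=1 .
\end{equation}

\begin{corollary}\label{cor:tcp}
For the TCP rate function,
\[
\lim_{N\to0}NM\ge\frac{40\pi}{40\pi-3\sqrt3}>1.043,
\]
and, for every $\gamma>0$,
\[
M=1+\frac{\log(2N)-c_*}{4N}+O(N^{-3/2+\gamma})\qquad\text{as }N\to\infty .
\]
In particular, $N(\widehat M-M)\to c_*/4$ as $N\to\infty$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:hard}(b) with $\theta_2=3\sqrt3/(4\pi)$. For the second, write $k=f-f*k$ in Theorem \ref{thm:fluid}(b). In polar coordinates,
\[
\int\frac{f^2}{n+f}=\int_0^1\frac{dr}{1+2\pi nr}=\frac{\log(1+2N)}{2N}.
\]
Since $n+f\ge\sqrt{nf}$,
\[
\Big|\int\frac{(f*k)f}{n+f}-\frac{c_*}{2N}\Big|\le n^{-3/2}\int|f*k|\,f^{3/2}.
\]
The last integral is bounded. Indeed $f^{3/2}\in L^{5/4}$, while $f*k=f*f-k*f*f$ belongs to $L^5$ by Young's inequality. This proves the expansion. Finally, \eqref{eq:closure} gives $\widehat M=1+\log(2N)/(4N)+O(N^{-2}\log^2N)$.
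\end{proof}

The approximation \eqref{eq:closure} satisfies $N\widehat M\to1$ as $N\to0$. It therefore underestimates the mean latency by a fixed proportion in the hard-core regime, and overestimates it at order $1/N$ in the fluid regime. The discs of radius $R/2$ centred at the peers cover a fraction $m_*/4>0.26$ of the plane in the hard-core limit, whereas the conjecture of \cite{BMN11} predicted $1/4$.

\end{document}
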